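\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\mep}{mp}
\def\N{{\mathbb N}}

\begin{document}

\title[A short proof of T\"ornquist's theorem]{A short proof of T\"ornquist's theorem on the implementation of near-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T\"ornquist's theorem that near-actions of
groups of cardinality at most $\aleph_1$ can be implemented pointwise by
Borel automorphisms. The action is obtained from a single conjugation,
and not by transfinite induction. As a consequence, under the continuum
hypothesis $\Aut(X,\mu)$ has a lifting of bounded Borel rank.
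\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Fix a non-atomic standard Borel probability space $(X,\mu)$.
Write $G_{\mep}(X,\mu)$ for the group of its measure preserving Borel
bijections, and $\Aut(X,\mu)$ for the quotient in which bijections that
agree almost everywhere are identified. A {\it lifting} of a
homomorphism into $\Aut(X,\mu)$ is a homomorphism into
$G_{\mep}(X,\mu)$ which induces it. The purpose of this paper is to give
a simpler proof of the following theorem from \cite{tornquist}, and of
the more general statements below.

\begin{theorem}[T\"ornquist]\label{thm:CH}
If the Continuum Hypothesis, CH, holds, then the identity homomorphism
of $\Aut(X,\mu)$ has a lifting.
\end{theorem}

\bigskip

{\bf (B)} In the language of ergodic theory, a homomorphism
$G\to\Aut(X,\mu)$ is a {\it near-action} of $G$, and a lifting is a
{\it spatial model acting by Borel automorphisms}. For Borel
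near-actions of Polish groups one may ask for a model which is jointly
Borel on $G\times X$. Mackey \cite{mackey} proved that there is one when
$G$ is locally compact, while Glasner, Tsirelson and Weiss \cite{gtw}
proved that there is none for a non-trivial near-action of a L\'evy
group. If only the individual maps are required to be Borel, a
restriction on cardinality is enough.

\begin{theorem}[T\"ornquist]\label{thm:near}
Every near-action of a group of cardinality at most $\aleph_1$ has a
lifting. Under CH, so does every near-action of any group.
\end{theorem}

\bigskip

{\bf (C)} As Fremlin observed (see \cite[\S1]{tornquist}), the measure
is inessential. Let $X$ be a standard Borel space and $\mathcal J$ a
$\sigma$-ideal of Borel subsets of $X$. Let $G(X,\mathcal J)$ be the
group of Borel bijections $\theta$ of $X$ such that
$B\in\mathcal J\iff\theta^{-1}(B)\in\mathcal J$ for all Borel $B$. Let
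$\Aut(X,\mathcal J)$ be its quotient in which bijections that agree
outside a set in $\mathcal J$ are identified. The main theorem of
\cite{tornquist} is the following. (It is stated there for subgroups of
$\Aut(X,\mathcal J)$, which is equivalent.)

\begin{theorem}[T\"ornquist]\label{thm:main}
Suppose that $\mathcal J$ contains an uncountable Borel set. Let $G$ be
a group of cardinality at most $\aleph_1$, and let $g\mapsto T_g$ be a
homomorphism $G\to\Aut(X,\mathcal J)$. Then there is a homomorphism
$\rho:G\to G(X,\mathcal J)$ such that $\rho(g)$ represents $T_g$ for
every $g\in G$.
\end{theorem}

\bigskip

{\bf (D)} The proof in \cite{tornquist}, of which Fremlin gives an
account in \cite[\S425]{fremlin}, extends the action through $\omega_1$
countable subgroups, one at a time. At each step the part of the space
where the extension fails is repaired by a rearrangement lemma. This
uses up countably many Bernoulli shifts from a reservoir of ``master
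actions'', which are defined using Borel spaces of countable groups and
linear orders. The induction has to keep track of what remains of the
reservoir.

Our proof never extends or repairs an action. We choose representatives
of all the $T_g$ at the outset, and cut $X$ into layers according to the
first countable subgroup for which the group law fails. We also cut into
layers one fixed $G$-set, the shift on the countably supported functions
$G\to 2^\N$. Corresponding layers are isomorphic by the
Schr\"oder--Bernstein argument. These isomorphisms are chosen
independently of each other, and their union carries the shift over to
the required action.

Two ideas are taken from T\"ornquist: to exploit the universality of the
Bernoulli shift, and to store shifts of countable subgroups inside a set
in $\mathcal J$. Lemma \ref{lem:full} combines this universality, which
is folklore (see \cite[Lemma 2.2]{tornquist}), with the usual proof of
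the Borel Schr\"oder--Bernstein theorem \cite[15.7]{kechris}. Lemma
\ref{lem:rep} takes the place of the master actions. It codes functions
by lists of their values, as in the classical constructions of
independent families and of dense subsets of product spaces. What is new
is the comparison of layers.

Since no map is built from the maps of earlier stages, Borel complexity
does not accumulate. We therefore also obtain the following.

\begin{theorem}\label{thm:rank}
Give $X$ a compatible Polish topology. The liftings in Theorems
\ref{thm:CH} and \ref{thm:near} can be chosen so that, for a single
$\gamma<\omega_1$, all the automorphisms in the lifting are
$\mathbf\Sigma^0_\gamma$-measurable, and so have $\mathbf\Pi^0_\gamma$
graphs.
\end{theorem}

This gives a positive answer to \cite[Problem 4.5]{tornquist}, for which
I know of no earlier solution.

\bigskip

{\bf (E)} Theorems \ref{thm:CH}--\ref{thm:main} are proved in \S2. In
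\S3, which is not needed for those theorems, we prove Theorem
\ref{thm:rank}. Some remaining questions are in \S4. The separate result
of \cite{tornquist} on Lebesgue measurable liftings under Martin's Axiom
is not treated here.

\section{Proof of the main theorem}

We use two standard facts: all uncountable standard Borel spaces are
Borel isomorphic, and a Borel injection between standard Borel spaces
has Borel image and Borel inverse \cite[15.6, 15.2]{kechris}.

Let $C=2^\N$, and let $\bar0,\bar1\in C$ be the constant sequences. A
group $H$ acts on $C^H$ by the {\it shift}, $(g\cdot c)(k)=c(g^{-1}k)$.
For countable $H$, an {\it $H$-space} is a standard Borel space with an
action of $H$ by Borel automorphisms. Call an $H$-space $W$ {\it full}
if there is an equivariant Borel injection $C^H\to W$.

\begin{lemma}\label{lem:full}
Any two full $H$-spaces are isomorphic by an equivariant Borel
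bijection.
\end{lemma}

\begin{proof}
Let $e:C^H\to W$ be an equivariant Borel injection. We show that $W$ is
isomorphic to $C^H$. Take a Borel injection $i:W\to C$, and define
$u:W\to C^H$ by $u(w)(k)=i(k^{-1}\cdot w)$. This is also an equivariant
Borel injection. The set
$$
A=\bigcup_{n\geq0}(eu)^n\bigl(W\setminus e(C^H)\bigr)
$$
is Borel and invariant, and $eu$ maps it onto $A\cap e(C^H)$. Hence the
map equal to $u$ on $A$ and to $e^{-1}$ on $W\setminus A$ is an
equivariant Borel bijection $W\to C^H$.
\end{proof}

Now let $X$, $\mathcal J$, $G$ and $(T_g)$ be as in Theorem
\ref{thm:main}. We may assume that $|G|=\aleph_1$: otherwise replace $G$
by its product with a group of cardinality $\aleph_1$ which acts
trivially. Choose $\theta_g\in G(X,\mathcal J)$ representing $T_g$, with
$\theta_1=\id$. We first alter these maps on one set in $\mathcal J$. A
{\it partial Borel map} is a Borel map defined on a Borel subset.

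\begin{lemma}\label{lem:rep}
There are partial Borel maps $f_g$ from $X$ to $X$, for $g\in G$, with
$f_1=\id_X$, such that:
\begin{enumerate}[\rm(i)]
\item $f_g$ is defined and equal to $\theta_g$ outside some
$B_g\in\mathcal J$;
\item for each countable $H\leq G$ there is a Borel set $U_H\subseteq X$
on which the $f_g$, $g\in H$, form an action Borel isomorphic to the
shift on $C^H$, and at no point of which any $f_g$, $g\notin H$, is
defined.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the underlying set of $G$ with a subset of $C$. The group
$S_\infty$ of permutations of $\N$ acts on $C$ by permuting coordinates.
Let $P=(C\times S_\infty)^\N$, and identify an uncountable Borel set
$N\in\mathcal J$ with $P\times C$ by a Borel isomorphism. For $g\neq1$,
let $f_g=\theta_g$ on $X\setminus N$. For $p=(r_n,\pi_n)_{n\in\N}\in P$
and $c\in C$, let
$$
f_g(p,c)=(p,\pi_n\cdot c),\qquad\text{where $n$ is least with }r_n=g,
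$$
and leave $f_g(p,c)$ undefined if there is no such $n$. Then $f_g$ is a
partial Borel map, and (i) holds with $B_g=N$.

For (ii), enumerate $H\times\N$. This identifies $C^H=2^{H\times\N}$
with $C$, and the shift by $g\in H$ with some $\sigma_g\in S_\infty$.
Let $p\in P$ list exactly the pairs $(g,\sigma_g)$, $g\in H$, with
repetitions allowed, and put $U_H=\{p\}\times C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $G$ as the union of a strictly increasing chain
$(G_\alpha)_{\alpha<\omega_1}$ of countable subgroups, with $G_0=\{1\}$
and $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for limit $\lambda$.

\medskip

{\it The layers of $X$.} Let
$$
X_\alpha=\{x\in X: f_gf_h(x)\text{ and }f_{gh}(x)
\text{ are defined and equal for all }g,h\in G_\alpha\}.
$$
These Borel sets decrease, $X_0=X$, and
$X_\lambda=\bigcap_{\alpha<\lambda}X_\alpha$ for limit $\lambda$. Also
$X\setminus X_\alpha\in\mathcal J$, since by (i) the condition for a
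given pair $g,h$ holds outside
$$
B_h\cup\theta_h^{-1}(B_g)\cup B_{gh}\cup
\{x:\theta_g\theta_h(x)\neq\theta_{gh}(x)\}\in\mathcal J.
$$
If $x\in X_\alpha$ and $g,h,k\in G_\alpha$, then
$$
f_gf_h(f_k(x))=f_gf_{hk}(x)=f_{ghk}(x)=f_{gh}(f_k(x)),
$$
with all terms defined, so $f_k(x)\in X_\alpha$. Thus the $f_g$,
$g\in G_\alpha$, form an action on $X_\alpha$. It leaves $X_{\alpha+1}$
invariant, so
$$
D_\alpha=X_\alpha\setminus X_{\alpha+1}
$$
is a $G_\alpha$-space. By (ii), $U_{G_\alpha}\subseteq D_\alpha$, so
$D_\alpha$ is full. The $D_\alpha$ partition the complement of
$X_\infty=\bigcap_{\alpha<\omega_1}X_\alpha$, and on $X_\infty$ the
$f_g$ form an action of all of $G$.

\medskip

{\it The layers of the shift.} For $H\leq G$, identify $C^H$ with the
set of functions in $C^G$ which equal $\bar0$ outside $H$. Then
$Y=\bigcup_{\alpha<\omega_1}C^{G_\alpha}$ is the set of countably
supported functions, and $G$ acts on it by the shift. Let
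$$
Y_\alpha=\bigcup_{\beta<\alpha}C^{G_{\beta+1}},\qquad
E_\alpha=Y_{\alpha+1}\setminus Y_\alpha.
$$
The $E_\alpha$ partition $Y$, and
$Y_\alpha=\bigcup_{\beta<\alpha}E_\beta$. The set $Y_\alpha$ is $F_\sigma$
in $C^{G_\alpha}$. It is $G_\alpha$-invariant, because for $\alpha>0$
each element of $G_\alpha$ lies in $G_{\beta+1}$ for all large enough
$\beta<\alpha$. Hence $E_\alpha$ is a $G_\alpha$-space. It is full: the
functions in $C^{G_{\alpha+1}}$ which equal $\bar1$ on
$G_{\alpha+1}\setminus G_\alpha$ form an invariant copy of
$C^{G_\alpha}$ inside it.

\medskip

{\it The action.} By Lemma \ref{lem:full}, choose for each $\alpha$ a
$G_\alpha$-equivariant Borel bijection
$\varphi_\alpha:D_\alpha\to E_\alpha$. Their union is a bijection
$\varphi:X\setminus X_\infty\to Y$, so
$$
\rho(g)(x)=
\begin{cases}
\varphi^{-1}(g\cdot\varphi(x))&\text{if }x\notin X_\infty,\\
f_g(x)&\text{if }x\in X_\infty
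\end{cases}
$$
defines an action of $G$ on the set $X$.

Fix $g\in G$, and $\alpha$ with $g\in G_\alpha$. For $\beta\geq\alpha$
the map $\varphi_\beta$ commutes with $g$, so $\rho(g)=f_g$ on
$D_\beta$. Therefore
\begin{equation}\label{eq:agree}
\rho(g)=f_g\quad\text{on }
X_\alpha=X_\infty\cup\bigcup_{\beta\geq\alpha}D_\beta.
\end{equation}
On $X\setminus X_\alpha$, the map $\varphi$ is the union of the
countably many $\varphi_\beta$, $\beta<\alpha$, and so is a Borel
isomorphism onto $Y_\alpha$. As $g$ acts on $Y_\alpha$ by a Borel map,
$\rho(g)$ is Borel on $X\setminus X_\alpha$ too. Thus $\rho(g)$ is a
Borel bijection of $X$. By \eqref{eq:agree} it agrees with $\theta_g$
outside $(X\setminus X_\alpha)\cup B_g\in\mathcal J$. It therefore
belongs to $G(X,\mathcal J)$ and represents $T_g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:CH} and \ref{thm:near}]
Let $\mathcal J$ be the ideal of Borel null sets. It has an uncountable
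member, since $X$ is Borel isomorphic to $C\times C$ and only countably
many of the sets $\{c\}\times C$ have positive measure. A Borel
bijection which agrees almost everywhere with a measure preserving one
is measure preserving. So Theorem \ref{thm:main} gives the first part of
Theorem \ref{thm:near}. Under CH we have $|\Aut(X,\mu)|\leq\aleph_1$,
which gives Theorem \ref{thm:CH}. Composing any near-action with the
lifting of Theorem \ref{thm:CH} gives the second part of Theorem
\ref{thm:near}.
\end{proof}

{\it Remark.} Measure class preserving near-actions, for any Borel
measure with an uncountable Borel null set, are a direct instance of
Theorem \ref{thm:main}.

\section{A lifting of bounded Borel rank}

Call a family of subsets of Polish spaces {\it bounded} if all its
members are $\mathbf\Sigma^0_\gamma$ for one $\gamma<\omega_1$. Call a
family of partial maps between Polish spaces {\it bounded} if the
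preimages of open sets under its members form a bounded family. The
families may be uncountable. Given bounded families of sets and maps,
each of the following families is again bounded:
\begin{enumerate}[(a)]
\item the complements, countable unions and countable intersections of
the sets;
\item the preimages of the sets under the maps, and all finite
compositions of the maps;
\item the restrictions of the maps to the sets, and the unions of
countably many of the maps with disjoint domains;
\item the maps into countable products whose coordinates are among the
given maps, and the sets on which two of the maps are defined and equal.
\end{enumerate}
For (b), suppose preimages of open sets are $\mathbf\Sigma^0_\gamma$. By
induction on $\delta$, preimages of $\mathbf\Sigma^0_\delta$ sets are
$\mathbf\Sigma^0_{\gamma+\delta}$, and so $\gamma\cdot\omega$ is a bound
for all finite compositions. For the last part of (d), take the preimage
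of the diagonal. The rest is immediate from the definitions.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
As at the end of \S2, it is enough to treat a near-action of a group $G$
of cardinality $\aleph_1$. We follow the construction, with $g$ and
$\alpha$ varying, and apply (a)--(d) finitely many times.

By Lusin's theorem \cite[17.12]{kechris}, there are countably many
closed sets with conull union $K_g$, on each of which $\theta_g$ is
continuous. Preimages of open sets under $\theta_g\upharpoonright K_g$
are $F_\sigma$. In Lemma \ref{lem:rep}, for $g\neq 1$, use this
restriction in place of $\theta_g$. Then (ii) is unaffected, and (i)
holds with $B_g=N\cup(X\setminus K_g)$. On $P\times C$, the map $f_g$ is
continuous on each of the $F_\sigma$ sets where a given $n$ is least
with $r_n=g$. The identification of $N$ with $P\times C$ is one fixed
Borel isomorphism. So the $f_g$ form a bounded family. By (a), (b) and
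(d), so do the sets $X_\alpha$ and $D_\alpha$. The sets $E_\alpha$ are
$G_\delta$ in $C^{G_{\alpha+1}}$, and the shifts are continuous.

Now consider the proof of Lemma \ref{lem:full} for $H=G_\alpha$ and
$W=D_\alpha$ or $E_\alpha$. Each embedding $e$ is a homeomorphism onto a
closed subset of $P\times C$ or of $C^{G_{\alpha+1}}$, followed in the
first case by the fixed identification. For $i$, take the restriction of
one fixed Borel injection $X\to C$, or of a homeomorphism
$C^{G_{\alpha+1}}\to C$. Then the maps $e,e^{-1},i,i^{-1}$ form a
bounded family, and by (b) and (d) so do the maps $u$. So do the maps
$u^{-1}$, because $u^{-1}$ is the restriction of $c\mapsto i^{-1}(c(1))$
to the set where $u(i^{-1}(c(1)))=c$.

Images under $e$ and $u$ are preimages under $e^{-1}$ and $u^{-1}$, so
the sets $A$ and $u(A)$ form a bounded family by (a) and (b). The
isomorphism $W\to C^H$ is $u$ on $A$ and $e^{-1}$ on $W\setminus A$. Its
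inverse is $u^{-1}$ on $u(A)$ and $e$ on $C^H\setminus u(A)$. Taking
$\varphi_\alpha$ to be the composite
$D_\alpha\to C^{G_\alpha}\to E_\alpha$, we conclude that the maps
$\varphi_\alpha$ and $\varphi_\alpha^{-1}$ form a bounded family.

Finally, let $g\in G_\alpha$. Then $\rho(g)$ is the disjoint union of
$f_g\upharpoonright X_\alpha$ and the countably many partial maps
$x\mapsto\varphi_\delta^{-1}(g\cdot\varphi_\beta(x))$, for
$\beta,\delta<\alpha$. Here $g$ acts by a homeomorphism of
$C^{G_\alpha}$, in which $C^{G_{\beta+1}}$ and $C^{G_{\delta+1}}$ are
closed. By (b) and (c), the family $\{\rho(g):g\in G\}$ is bounded.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{thm:main} needs the bound $\aleph_1$ so that
each $g$ acts as $f_g$ on all but countably many layers. It needs the
uncountable set in $\mathcal J$ to make the layers of $X$ full. It
therefore does not settle the questions in \cite[\S4]{tornquist} about
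removing either hypothesis.

We have made no attempt to optimize the bound in \S3, which leaves the
following question.

\begin{problem}
Assume CH, and let $\mu$ be the usual product measure on $2^\N$. What is
the least $\gamma$ such that $\Aut(2^\N,\mu)$ has a lifting by
$\mathbf\Sigma^0_\gamma$-measurable automorphisms?
\end{problem}

\end{document}
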